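\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathscr{L}}

\begin{document}

\title[The sharp gradient estimate and its rigidity]{The sharp gradient estimate and its rigidity on K\"ahler and quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp pointwise form of Yau's gradient estimate on complete K\"ahler manifolds with bisectional curvature at least $-1$, and on all complete quaternionic K\"ahler manifolds of negative scalar curvature. The estimate holds for positive harmonic functions and positive eigenfunctions, with the constant of the complex (or quaternionic) hyperbolic space. If equality holds at one point, the manifold splits as a doubly warped product over a line.
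\\[3mm]
Mathematics Subject Classification: 53C21, 53C26, 53C55, 58J05.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complete manifold $M^n$ with $Rc\geq -(n-1)$, Yau's gradient estimate \cite{Yau} (also see \cite{CY}), in the form given by Li-Wang \cite{LW02}, says that every positive harmonic function satisfies $|\nabla\log u|\leq n-1$. The Poisson kernel of the real hyperbolic space attains equality. Li-Wang also found the sharp constant for positive eigenfunctions, and Munteanu \cite{Mun12} proved a local estimate for harmonic functions with exponentially small error.

\begin{remark}\label{rem Bochner}
The proof applies the maximum principle to $|\nabla \log u|^2$, and it is sharp only when the level sets of $u$ are umbilic. The horospheres of the complex and quaternionic hyperbolic spaces $\mathbb{CH}^m$, $\mathbb{HH}^m$ $(m\geq 2)$ have two distinct principal curvatures. Hence this proof does not give the constants of these spaces.
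\end{remark}

In this paper $(M^n,g)$ is complete and connected, $m\geq 2$, and one of the following holds.
\begin{enumerate}
\item[(K)] $M^n$ is K\"ahler, $n=2m$, and its bisectional curvature is at least $-1$. As in \cite[Definition 2.1]{TY}, this means that the bisectional curvature is no less than that of $\mathbb{CH}^m$: for all unit vectors $v,X$,
\begin{align}
\la R(v,X)X,v\ra+\la R(Jv,X)X,Jv\ra\geq -2\big(1+\la X,v\ra^2+\la X,Jv\ra^2\big). \label{BK}
\end{align}
\item[(QK)] $M^n$ is quaternionic K\"ahler, $n=4m$, and its scalar curvature is $-16m(m+2)$.
\end{enumerate}
The model spaces $\mathbb{CH}^m$ and $\mathbb{HH}^m$ have sectional curvature in $[-4,-1]$. Quaternionic K\"ahler manifolds are Einstein, so (QK) only normalizes a negative scalar curvature. We put $k=2$ in case (K), $k=4$ in case (QK), and
\begin{align}
h=n+k-2,\qquad \rho=n+3k-4. \nonumber
\end{align}
Then $Rc\geq-\rho$, and the Poisson kernel of the model space satisfies $|\nabla\log u|\equiv h$. Yau's estimate gives the larger constant $\sqrt{(n-1)\rho}$.

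Li-Wang \cite{LW05} proved the sharp Laplacian comparison theorem in case (K), and deduced that the bottom of the spectrum is at most $h^2/4$. Kong-Li-Zhou \cite{KLZ} did the same in case (QK). The manifolds with more than one end attaining this bound are described in \cite{LW09} and \cite{KLZ}. Munteanu \cite{Mun09} obtained the spectral bound for K\"ahler manifolds with $Rc\geq-2(m+1)$.

Less is known about the gradient estimate. For K\"ahler manifolds with a Ricci lower bound, Liu \cite{Liu} showed that Yau's constant can be improved. Munteanu and L. Wang \cite{MW} reached the constant of $\mathbb{CH}^m$, but in an integral sense. The matrix estimate of Cao-Ni \cite{CN}, a K\"ahler counterpart of Hamilton's \cite{Ham-heat}, is sharp for non-negative bisectional curvature and acquires error terms for a negative lower bound (also see \cite{Park}). To our knowledge, the pointwise estimate with the constant of the model space has remained open in both cases (K) and (QK).

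The following theorem settles this problem, together with the case of equality. For $\lambda\leq h^2/4$ define
\begin{align}
s_\lambda=\frac h2+\sqrt{\frac{h^2}{4}-\lambda}. \nonumber
\end{align}
By the spectral bound above, $\Delta u=-\lambda u$ has no positive solution on $M^n$ for larger $\lambda$.

\begin{theorem}\label{thm main}
Assume $(M^n,g)$ satisfies {\rm (K)} or {\rm (QK)}, and $u>0$ solves $\Delta u=-\lambda u$ on $M^n$, where $\lambda\leq h^2/4$. Then:
\begin{enumerate}
\item[(1)] $|\nabla\log u|\leq s_\lambda$ on $M^n$. In particular, positive harmonic functions satisfy
\begin{align}
|\nabla\log u|\leq 2m\quad\text{in case {\rm (K)}},\qquad |\nabla\log u|\leq 4m+2\quad\text{in case {\rm (QK)}}.\nonumber
\end{align}
\item[(2)] If $|\nabla\log u|=s_\lambda$ at one point, then $M^n$ is isometric to $\mathbb{R}\times N^{n-1}$ with the metric
\begin{align}
dt^2+e^{4t}g_N\big|_{\mathcal V}+e^{2t}g_N\big|_{\mathcal H}, \label{warped}
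\end{align}
and $u=e^{-s_\lambda t}$. Here $(N^{n-1},g_N)$ is complete and connected, $\mathcal V\subset TN$ is the bundle of rank $k-1$ obtained by applying the (local) almost complex structures to $\partial_t$, and $\mathcal H=\mathcal V^\perp$.
\item[(3)] If equality holds at one point and the curvature of $M^n$ is bounded, then the universal cover of $M^n$ is $\mathbb{CH}^m$ or $\mathbb{HH}^m$.
\end{enumerate}
\end{theorem}

The estimate is sharp for every $\lambda$. Indeed, a Busemann function $b$ of the model space satisfies $|\nabla b|=1$ and $\Delta b=h$, so $u=e^{-s_\lambda b}$ attains equality. Part (1) is the trace of a sharp matrix estimate, and it has a local version; both are in Theorem \ref{thm estimate}.

\begin{remark}
The scheme of the proof comes from Xu-Xue \cite{XX}, who study Li-Yau's estimate \cite{LY} for eigenfunctions on compact manifolds with $Rc\geq0$. They show that the defect $|\nabla\sin^{-1}u|^2-\lambda$ is a subsolution of an operator with a suitable drift. The strong maximum principle then spreads equality from one point, the Bochner formula determines the Hessian of $\sin^{-1}u$, and the gradient curves split the manifold. We carry this out for $\log u$. Because of Remark \ref{rem Bochner}, we first have to control a tensor whose trace is the defect.

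In the K\"ahler case, \eqref{BK} is stronger than the Ricci bound assumed in \cite{Liu} and \cite{MW}, and we make no claim under that bound alone.
\end{remark}

Section \ref{sec inequality} introduces the defect tensor and proves a differential inequality for its lowest eigenvalue. The main difficulty is a term containing $\nabla^2\log u(\nabla \log u,\cdot)$, which has no sign. We observe that the same term occurs in the divergence of the defect tensor. It cancels exactly if the lowest eigenvector is extended to a vector field whose covariant derivative is the right multiple of the identity. Prescribing the derivative of the test field is a device of Hamilton \cite{Ham-Ricci} and Andrews \cite{And}, and the divergence of the complex Hessian is used under the integral sign in \cite{Mun09} and \cite{MW}.

In Section \ref{sec estimate} we use barriers on unit balls to improve a rough estimate step by step to the sharp one. The splitting is proved in Section \ref{sec splitting}.

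\section{The differential inequality for the defect tensor}\label{sec inequality}

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, identify symmetric $2$-tensors with self-adjoint endomorphisms, and identify $1$-forms with vectors. We write $\{e_i\}_{i=1}^n$ for an orthonormal basis.

\begin{notation}
Let $I_0=\mathrm{Id}$. In case {\rm (K)} let $I_1=J$. In case {\rm (QK)} let $I_1,I_2,I_3=I_1I_2$ be a local standard basis of the quaternionic structure. For a symmetric $2$-tensor $S$ define
\begin{align}
\widehat S(X,Y)=\sum_{a=0}^{k-1}S(I_aX,I_aY).\nonumber
\end{align}
Given a unit vector $v$, we put $v_a=I_av$, denote by $P$ the orthogonal projection onto $E=\mathrm{span}\{v_0,\cdots,v_{k-1}\}$, and write
\begin{align}
\tr_ES=\sum_aS(v_a,v_a)=\widehat S(v,v),\qquad |SP|^2=\sum_a|Sv_a|^2.\nonumber
\end{align}
\end{notation}

The tensor $\widehat S$ does not depend on the choice of the $I_a$, it commutes with each $I_a$, and $\tr\widehat S=k\tr S$. The map $S\mapsto\widehat S$ is parallel, so it commutes with covariant differentiation.

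Let $R_0$ be the parallel tensor
\begin{align}
R_0(X,Y)Z={}&-\la Y,Z\ra X+\la X,Z\ra Y\nonumber\\
&-\sum_{a\geq1}\big(\la I_aY,Z\ra I_aX-\la I_aX,Z\ra I_aY+2\la X,I_aY\ra I_aZ\big),\label{R0}
\end{align}
which is the curvature tensor on the model space, and put $W=R-R_0$. Each $W(X,Y)$ commutes with each $I_a$. This is clear in case (K). In case (QK) it is Alekseevskii's decomposition (see \cite{Ale}, \cite{Sal}), which also says that the Ricci contraction of $W$ vanishes. Thus $Rc=-\rho g$ in case (QK).

\begin{lemma}\label{lem curvature}
For a unit vector $v$, define
\begin{align}
K(X,Y)=\sum_a\la R(v_a,X)Y,v_a\ra,\qquad D=K+kg+(3k-4)P.\nonumber
\end{align}
\begin{enumerate}
\item[(1)] In case {\rm (K)}, $D\geq0$, $D$ commutes with $J$, and $\tr D=2(Rc(v,v)+\rho)$. Moreover $\frac12\sum_iR(e_i,Je_i)=-J\circ Rc$.
\item[(2)] In case {\rm (QK)}, $D=0$, and $\frac12\sum_iR(e_i,I_ae_i)=nI_a$ for $a=1,2,3$.
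\end{enumerate}
\end{lemma}

\begin{proof}
If an algebraic curvature tensor $A$ commutes with an orthogonal complex structure $I$, the first Bianchi identity gives the standard formulas
\begin{align}
\la A(v,X)X,v\ra+\la A(Iv,X)X,Iv\ra&=\la A(v,Iv)IX,X\ra,\label{Bianchi 1}\\
\frac12\sum_iA(e_i,Ie_i)&=-I\circ Rc_A.\label{Bianchi 2}
\end{align}
Part (1) follows from these and \eqref{BK}.

In case (QK), \eqref{R0} gives $\sum_a\la R_0(v_a,X)X,v_a\ra=-4|X|^2-8|PX|^2$. Hence by \eqref{Bianchi 1},
\begin{align}
D(X,X)=\big\la \big(W(v,I_1v)+W(I_2v,I_1I_2v)\big)I_1X,X\big\ra.\nonumber
\end{align}
This vanishes, because $W(I_2v,I_1I_2v)=-W(I_2v,I_2I_1v)=-W(v,I_1v)$. Finally $\sum_iW(e_i,I_ae_i)=0$ by \eqref{Bianchi 2}, and \eqref{R0} yields
\[
\frac12\sum_iR_0(e_i,I_ae_i)=I_a-\sum_{c=1}^3I_cI_aI_c+nI_a=nI_a.\qedhere
\]
\end{proof}

In the rest of this section, $u$ is a positive solution of $\Delta u=-\lambda u$ on an open subset of $M^n$, and $\lambda\leq h^2/4$.

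\begin{notation}\label{notation T}
Put
\begin{align}
f=\log u,\quad \xi=\nabla f,\quad H=\nabla^2f,\quad \Pi=\widehat{df\otimes df},\quad \LL=\Delta+2\nabla_\xi,\nonumber
\end{align}
where $\Delta=\tr\nabla^2$ on tensors. For a constant $s\geq s_\lambda$, define
\begin{align}
&\gamma=\frac{k-2}{s},\qquad \epsilon=\epsilon(s)=\lambda-s(h-s),\qquad F=s^2-|\xi|^2,\nonumber\\
&H_s=-sg+\frac1s\big(2\,df\otimes df-\Pi\big),\qquad Z=H-H_s.\nonumber
\end{align}
The defect tensor is
\begin{align}
T=T_s=\widehat Z=\widehat H+\gamma\Pi+ks\,g.\label{def T}
\end{align}
\end{notation}

For $u=e^{-sb}$ on the model space we have $H=H_s$, which explains the definition. Since $s\geq s_\lambda\geq h/2$, we have
\begin{align}
\epsilon\geq0,\qquad s\geq2,\qquad 2s-n\geq k-2,\qquad 0\leq\gamma\leq\frac25.\label{range}
\end{align}
Note $\Delta f=-|\xi|^2-\lambda$ and $\epsilon=\lambda-ns+(1-\gamma)s^2$. Also $\Pi$ is $|\xi|^2$ times the orthogonal projection onto $\mathrm{span}\{I_a\xi\}$. Therefore
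\begin{align}
\tr Z=(1-\gamma)F-\epsilon,\qquad Z\xi=H\xi+\frac Fs\xi,\qquad (2\,df\otimes df-\Pi)^2=|\xi|^2\Pi.\label{algebra}
\end{align}

\begin{lemma}\label{lem div}
We have $\dv T=-2(1-\gamma)H\xi-\gamma T\xi+\gamma(\tr Z)\xi$.
\end{lemma}

\begin{proof}
The Ricci identity reads $(\nabla_XH)Y-(\nabla_YH)X=R(X,Y)\xi$. It gives $\dv H=\nabla\Delta f+Rc(\xi)=-2H\xi+Rc(\xi)$. For $a\geq1$, the skew-symmetry of $I_a$ gives
\begin{align}
\sum_i(\nabla_{e_i}H)(I_ae_i,I_aX)=\frac12\sum_i\la R(e_i,I_ae_i)\xi,I_aX\ra.\nonumber
\end{align}
By Lemma \ref{lem curvature}, this equals $-Rc(\xi,X)$ in case (K) and $n\la\xi,X\ra$ in case (QK). In both cases we obtain
\begin{align}
\dv\widehat H=-2H\xi+(k-2)(n-k)\xi=-2H\xi+\gamma s(n-k)\xi.\label{div H}
\end{align}

Next, $\sum_iH(e_i,I_ae_i)=0$ for $a\geq1$, so
\begin{align}
(\dv\Pi)(X)&=\Delta f\,\la\xi,X\ra+H(\xi,X)-\sum_{a\geq1}H(I_a\xi,I_aX)\nonumber\\
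&=\Delta f\,\la\xi,X\ra+2H(\xi,X)-\widehat H(\xi,X).\nonumber
\end{align}
We have $\widehat H\xi=T\xi-(\gamma|\xi|^2+ks)\xi$ and $\Delta f+\gamma|\xi|^2=\tr Z-ns$. Hence
\begin{align}
\dv\Pi=2H\xi-T\xi+\big(\tr Z-s(n-k)\big)\xi.\nonumber
\end{align}
Multiplying by $\gamma$ and adding \eqref{div H} proves the lemma.
\end{proof}

The cancellation mentioned in the introduction takes place in the next lemma.

\begin{lemma}\label{lem cancellation}
Let $-\delta$ be the lowest eigenvalue of $T$ at a point, let $v$ be a corresponding unit eigenvector, and put $\eta=P\xi/s$. Then at this point
\begin{align}
&\frac12(\LL T)(v,v)-2(\dv T)(\eta)+|\eta|^2\tr T\nonumber\\
&\qquad\leq-k\epsilon-(2s-n-2k+4)\delta-\frac{1-\gamma}{k}\delta^2-|\eta|^2\big(2s\delta+(4-k)\epsilon\big).\nonumber
\end{align}
\end{lemma}

\begin{proof}
Since $T$ commutes with the $I_a$, we have $TX=-\delta X$ for all $X\in E$. Put $q=|P\xi|^2=s^2|\eta|^2$ and $\tau=\tr_EH$. Then $\Pi(v,v)=q$, and \eqref{def T} gives
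\begin{align}
\tr_EZ=-\delta,\qquad \tau=-\delta-ks-\gamma q.\label{tau}
\end{align}

\textbf{Step (1)}. We first estimate $(\LL T)(v,v)$. The standard commutation formulas are
\begin{align}
(\Delta H)(X,X)={}&(\nabla^2\Delta f)(X,X)+2H(Rc(X),X)-2\sum_{i,j}\la R(X,e_i)e_j,X\ra H(e_i,e_j)\nonumber\\
&+2(\nabla_XRc)(X,\xi)-(\nabla_\xi Rc)(X,X),\nonumber\\
(\nabla^2|\xi|^2)(X,X)={}&2(\nabla_\xi H)(X,X)+2|HX|^2+2\la R(X,\xi)\xi,X\ra.\nonumber
\end{align}
We sum over $X=v_a$. The derivatives of $Rc$ vanish in case (QK). In case (K) they add up to
\begin{align}
2\big\{(\nabla_vRc)(v,\xi)+(\nabla_{Jv}Rc)(Jv,\xi)-(\nabla_\xi Rc)(v,v)\big\},\nonumber
\end{align}
which is zero, as one sees by evaluating the differential of the closed Ricci form on $(v,Jv,\xi)$. Using $\Delta f+|\xi|^2=-\lambda$ and $K=D-kg-(3k-4)P$, we get
\begin{align}
\frac12\tr_E\LL H={}&-|HP|^2-K(\xi,\xi)-\la K,H\ra+\sum_aH(Rc(v_a),v_a)\nonumber\\
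={}&-|HP|^2-k\lambda+(3k-4)(q+\tau)\nonumber\\
&+\Big\{\widehat H(Rc(v),v)-\la D,H\ra-D(\xi,\xi)\Big\}.\nonumber
\end{align}

The term in braces is at most $-\rho\tau$. In case (QK) it equals $-\rho\tau$ by Lemma \ref{lem curvature}. In case (K) we have $\gamma=0$, so $\widehat Hv=\tau v$ and $\widehat H\geq\tau g$. Then Lemma \ref{lem curvature} gives $D(\xi,\xi)\geq0$ and
\begin{align}
\la D,H\ra=\frac12\la D,\widehat H\ra\geq\frac\tau2\tr D=\widehat H(Rc(v),v)+\rho\tau.\nonumber
\end{align}
Therefore in both cases
\begin{align}
\frac12\tr_E\LL H\leq-|HP|^2-k\lambda+(3k-4)q-n\tau.\label{LH}
\end{align}

In case (QK) we have $\LL\xi=Rc(\xi)=-\rho\xi$, hence
\begin{align}
\frac\gamma2\tr_E\LL(df\otimes df)=\gamma\big(|HP|^2-\rho q\big).\nonumber
\end{align}
This identity is trivial in case (K). Adding it to \eqref{LH} and using \eqref{tau}, we obtain
\begin{align}
\frac12(\LL T)(v,v)\leq-k\lambda+n(\delta+ks)-(1-\gamma)\big(|HP|^2-(3k-4)q\big).\label{LT}
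\end{align}

\textbf{Step (2)}. We expand $|HP|^2$ using $H=Z+H_s$. From \eqref{algebra} and $\tr_E\Pi=kq$,
\begin{align}
|H_sP|^2=ks^2+2(k-2)q+\frac{k|\xi|^2q}{s^2}=ks^2+(3k-4)q-kF|\eta|^2.\nonumber
\end{align}
Because $\Pi$ commutes with the $I_a$, we have $\sum_aZ(v_a,\Pi v_a)=T(v,\Pi v)=-\delta q$. Then \eqref{algebra} and \eqref{tau} give
\begin{align}
\sum_a\la Zv_a,H_sv_a\ra&=s\delta+2Z(\xi,\eta)+\frac{\delta q}{s}\nonumber\\
&=s\delta(1+|\eta|^2)+2H(\xi,\eta)+2F|\eta|^2.\nonumber
\end{align}
Also $|ZP|^2\geq(\tr_EZ)^2/k=\delta^2/k$. Therefore
\begin{align}
|HP|^2-(3k-4)q\geq\frac{\delta^2}{k}+ks^2+2s\delta(1+|\eta|^2)+4H(\xi,\eta)+(4-k)F|\eta|^2.\label{HP}
\end{align}

\textbf{Step (3)}. Since $T\eta=-\delta\eta$ and $\la\xi,\eta\ra=s|\eta|^2$, Lemma \ref{lem div} gives
\begin{align}
-2(\dv T)(\eta)=4(1-\gamma)H(\xi,\eta)-2(k-2)(\delta+\tr Z)|\eta|^2.\label{div eta}
\end{align}
We insert \eqref{HP} into \eqref{LT}, then add \eqref{div eta} and $|\eta|^2\tr T=k|\eta|^2\tr Z$. The terms $H(\xi,\eta)$ cancel. Using $(1-\gamma)s=s-k+2$, the left side of the asserted inequality is at most
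\begin{align}
&-k\big(\lambda-ns+(1-\gamma)s^2\big)-(2s-n-2k+4)\delta-\frac{1-\gamma}{k}\delta^2\nonumber\\
&\qquad-|\eta|^2\Big\{2s\delta+(4-k)\big((1-\gamma)F-\tr Z\big)\Big\}.\nonumber
\end{align}
Both $\lambda-ns+(1-\gamma)s^2$ and $(1-\gamma)F-\tr Z$ equal $\epsilon$, which finishes the proof.
\end{proof}

\begin{prop}\label{prop touching}
Let $s\geq s_\lambda$ and let $\varphi$ be smooth near $x$, with $\varphi(x)\geq0$. Assume that $T_s+\varphi g\geq0$ near $x$, and that $T_s+\varphi g$ has a non-trivial kernel at $x$. Then at $x$,
\begin{align}
\Delta\varphi+4|\xi|\,|\nabla\varphi|\geq4\epsilon(s)-4\varphi+\frac14\varphi^2.\nonumber
\end{align}
\end{prop}

\begin{proof}
Put $U=T+\varphi g$ and $\delta=\varphi(x)$. Let $v$ be a unit vector in the kernel of $U(x)$, and define $E$ and $\eta$ as above. Every unit vector of $E$ lies in this kernel and generates the same space $E$. So we may assume $\eta=|\eta|v$.

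Choose a vector field $V$ near $x$ with
\begin{align}
V(x)=v,\qquad \nabla_XV=-|\eta|X,\quad\forall X\in T_xM^n.\nonumber
\end{align}
The function $U(V,V)$ has a local minimum at $x$. Since $Uv=0$, at $x$ we have
\begin{align}
0&\leq\frac12\LL\big(U(V,V)\big)\nonumber\\
&=\frac12(\LL U)(v,v)+2\sum_i(\nabla_{e_i}U)(\nabla_{e_i}V,v)+\sum_iU(\nabla_{e_i}V,\nabla_{e_i}V)\nonumber\\
&=\frac12(\LL T)(v,v)-2(\dv T)(\eta)+|\eta|^2\tr T+\frac12\LL\varphi-2\la\nabla\varphi,\eta\ra+n\delta|\eta|^2.\nonumber
\end{align}
By Lemma \ref{lem cancellation},
\begin{align}
\frac12\Delta\varphi+\la\xi-2\eta,\nabla\varphi\ra\geq{}&k\epsilon+(2s-n-2k+4)\delta+\frac{1-\gamma}{k}\delta^2\nonumber\\
&+|\eta|^2\big((2s-n)\delta+(4-k)\epsilon\big).\nonumber
\end{align}
By \eqref{range} and $\delta\geq0$, the right side is at least $2\epsilon-2\delta+\delta^2/8$. Finally $|\xi-2\eta|\leq2|\xi|$ because $s\geq2$.
\end{proof}

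\section{The sharp gradient estimates for positive eigenfunctions}\label{sec estimate}

The following theorem contains part (1) of Theorem \ref{thm main}.

\begin{theorem}\label{thm estimate}
Assume $(M^n,g)$ satisfies {\rm (K)} or {\rm (QK)}, and $\lambda\leq h^2/4$.
\begin{enumerate}
\item[(1)] There are $C,c>0$, depending only on $m$ and $\lambda$, such that every positive solution of $\Delta u=-\lambda u$ on a ball $B_p(\ell)$ with $\ell\geq3$ satisfies
\begin{align}
|\nabla\log u|(p)\leq s_\lambda+\begin{cases}Ce^{-c\ell},&\lambda<h^2/4,\\ C\ell^{-1},&\lambda=h^2/4.\end{cases}\nonumber
\end{align}
\item[(2)] Every positive solution on $M^n$ satisfies $|\nabla\log u|\leq s_\lambda$. Moreover, for every unit vector $X$,
\begin{align}
\sum_{a=0}^{k-1}\Big\{\nabla^2\log u\,(I_aX,I_aX)+\frac{k-2}{s_\lambda}\la\nabla\log u,I_aX\ra^2\Big\}\geq-ks_\lambda.\label{matrix}
\end{align}
\end{enumerate}
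\end{theorem}

\begin{remark}
On the model space, $e^{-s_\lambda b}$ gives equality in \eqref{matrix} for all $X$. The error terms in (1) have the right form. To see this, normalize $b(p)=0$ and put $\beta=\sqrt{h^2-4\lambda}$. Then consider $u=e^{-s_\lambda b}(1-e^{\beta(b-\ell)})$ if $\beta>0$, and $u=e^{-s_\lambda b}(\ell-b)$ if $\beta=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm estimate}]
Let $u$ be a positive solution on $B_p(\ell)$. All constants below depend only on $m$ and $\lambda$. Denote by $-\delta_s(x)$ the lowest eigenvalue of $T_s(x)$, which is continuous in $x$.

\textbf{Step (1)}. We recall two consequences of $Rc\geq-\rho$. The Cheng-Yau estimate \cite{CY} bounds the logarithmic gradient of a positive harmonic function at the center of a ball, in terms of the dimension, the radius and the Ricci lower bound. We apply it on $M^n\times\mathbb{R}$ near $t=0$, to $u\cosh(\sqrt\lambda\,t)$ if $\lambda\geq 0$ and to $u\cos(\sqrt{-\lambda}\,t)$ if $\lambda<0$. This gives a constant $\Lambda$ with
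\begin{align}
|\xi|\leq\Lambda\qquad\text{on }B_p(\ell-1).\nonumber
\end{align}

Next let $y\in B_p(\ell-2)$ and $r=d(y,\cdot)$. By the Laplacian comparison theorem and Calabi's trick \cite{Cal}, there is a constant $C_1>0$ with the following property. For each $x\in B_y(1)$ there is a smooth function $\zeta\geq r^2$ near $x$, such that at $x$
\begin{align}
\zeta=r^2,\qquad|\nabla\zeta|\leq2,\qquad\Delta\zeta+4\Lambda|\nabla\zeta|\leq C_1.\label{support}
\end{align}

\textbf{Step (2)}. We prove a rough bound. Let $A=16C_1+200$ and $y\in B_p(\ell-2)$. The function $\delta_{s_\lambda}-A(1-r^2)^{-2}$ attains its maximum $\mu$ over $B_y(1)$ at some point $x$. Suppose $\mu>0$. Then Proposition \ref{prop touching} applies at $x$ to $\varphi=\mu+A(1-\zeta)^{-2}$. Since $\varphi(x)\geq A\geq32$, it yields together with \eqref{support}
\begin{align}
\frac{A(2C_1+24)}{(1-r^2)^4}\geq\Delta\varphi+4\Lambda|\nabla\varphi|\geq\frac{\varphi^2}{8}\geq\frac{A^2}{8(1-r^2)^4}.\nonumber
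\end{align}
This contradicts the choice of $A$. Hence $\mu\leq 0$ and $\delta_{s_\lambda}(y)\leq A$.

For $s\geq s'\geq s_\lambda$, \eqref{def T} gives
\begin{align}
T_s-T_{s'}=k(s-s')g-(k-2)\Big(\frac1{s'}-\frac1s\Big)\Pi,\qquad 0\leq\Pi\leq\Lambda^2g.\label{change s}
\end{align}
Therefore $T_{s_*}\geq0$ on $B_p(\ell-2)$, where $s_*=s_\lambda+A+\Lambda^2$.

\textbf{Step (3)}. Put $\theta=(C_1+5)^{-1}$. Assume
\begin{align}
s'>s_\lambda,\qquad s=s'+\theta\epsilon(s'),\qquad T_s\geq0\ \text{ on }B_p(\ell'),\nonumber
\end{align}
where $1<\ell'\leq\ell-2$. We show that $T_{s'}\geq0$ on $B_p(\ell'-1)$.

Let $\alpha=4\theta\epsilon(s')>0$. By \eqref{change s}, $\delta_{s'}\leq\alpha$ on $B_p(\ell')$. For $y\in B_p(\ell'-1)$, let $\mu$ be the maximum of $\delta_{s'}-\alpha r^2$ over $\overline{B_y(1)}$. If $\mu>0$, it is attained at a point $x$ with $r(x)<1$. We apply Proposition \ref{prop touching}, with parameter $s'$, to $\varphi=\mu+\alpha\zeta$. As $0<\varphi(x)=\delta_{s'}(x)\leq\alpha$, we get
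\begin{align}
C_1\alpha\geq4\epsilon(s')-4\alpha=(C_1+1)\alpha,\nonumber
\end{align}
which is impossible. Thus $\delta_{s'}(y)\leq\mu\leq0$.

\textbf{Step (4)}. With $\beta=\sqrt{h^2-4\lambda}$, we have $\epsilon(s_\lambda+\sigma)=\sigma(\sigma+\beta)$. Define a decreasing sequence of positive numbers by
\begin{align}
\sigma_0=A+\Lambda^2,\qquad\sigma_j=\sigma_{j+1}\big(1+\theta\beta+\theta\sigma_{j+1}\big).\nonumber
\end{align}
Then
\begin{align}
\sigma_j\leq\sigma_0(1+\theta\beta)^{-j},\qquad\frac1{\sigma_{j+1}}-\frac1{\sigma_j}\geq\frac{\theta\sigma_{j+1}}{\sigma_j}\geq\frac{\theta}{1+\theta\beta+\theta\sigma_0}.\label{rates}
\end{align}
By Steps (2) and (3), $T_{s_\lambda+\sigma_j}\geq0$ on $B_p(\ell-2-j)$ whenever $j<\ell-2$.

At a point where $T_s\geq0$, \eqref{algebra} gives $(1-\gamma)(s^2-|\xi|^2)\geq\epsilon\geq0$, so $|\xi|\leq s$. Taking $j=\lfloor\ell\rfloor-3$, we get $|\xi|(p)\leq s_\lambda+\sigma_j$, and (1) follows from \eqref{rates}.

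If $u$ is defined on $M^n$, then $T_{s_\lambda+\sigma_j}\geq0$ everywhere for all $j$. Letting $j\to\infty$, we get $T_{s_\lambda}\geq0$, which is \eqref{matrix}, and $|\xi|\leq s_\lambda$.
\end{proof}

\section{The splitting induced by positive eigenfunctions}\label{sec splitting}

In this section $u$ is a positive solution on $M^n$, and we use Notation \ref{notation T} with $s=s_\lambda$. Thus $\epsilon=0$, and Theorem \ref{thm estimate} gives $T\geq0$ and $F\geq0$. With the matrix estimate at hand, the scalar defect $F$ satisfies a linear differential inequality, as in \cite{XX}.

\begin{lemma}\label{lem F}
On $M^n$ we have
\begin{align}
\Delta F+\Big(2-\frac4s\Big)\la\xi,\nabla F\ra-8sF\leq-2|Z|^2.\nonumber
\end{align}
\end{lemma}

\begin{proof}
By the Bochner formula and $Rc\geq-\rho$,
\begin{align}
-\frac12\LL F=|H|^2+Rc(\xi,\xi)\geq|Z|^2+2\la Z,H_s\ra+|H_s|^2-\rho|\xi|^2.\label{Bochner}
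\end{align}
From \eqref{algebra} and $|\xi|\leq s$,
\begin{align}
|H_s|^2-\rho|\xi|^2=ns^2+(2k-4-\rho)|\xi|^2+\frac{k|\xi|^4}{s^2}=\Big(n-\frac{k|\xi|^2}{s^2}\Big)F\geq0.\nonumber
\end{align}
The eigenvalues of $T$ are non-negative and have multiplicity at least $k$. Hence $T\leq(\tr Z)g$, where $\tr Z=(1-\gamma)F\leq F$. Also $Z(\xi,\xi)\geq H(\xi,\xi)=-\frac12\la\xi,\nabla F\ra$ by \eqref{algebra}. Therefore
\begin{align}
\la Z,H_s\ra=-s\tr Z+\frac2sZ(\xi,\xi)-\frac1sT(\xi,\xi)\geq-2sF-\frac1s\la\xi,\nabla F\ra.\nonumber
\end{align}
Inserting the last two displays into \eqref{Bochner} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
It remains to prove (2) and (3), so we assume that $F$ vanishes at one point.

\textbf{Step (1)}. By Lemma \ref{lem F} and the strong maximum principle \cite[Theorem 3.5]{GT}, the non-negative function $F$ vanishes identically. Then Lemma \ref{lem F} gives $Z\equiv0$. Put $t=-f/s$, $\nu=\nabla t$ and $S=\nabla^2t$. We obtain $|\nu|\equiv1$ and
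\begin{align}
S=g-2\,dt\otimes dt+\widehat{dt\otimes dt}.\label{Hess t}
\end{align}
In other words, $S\nu=0$, $S=2\,\mathrm{Id}$ on $\mathcal V=\mathrm{span}\{I_a\nu:a\geq1\}$, and $S=\mathrm{Id}$ on $\mathcal H=(\mathbb{R}\nu\oplus\mathcal V)^\perp$.

\textbf{Step (2)}. The gradient curves of $t$ are unit speed geodesics, defined for all time. So the flow $\Phi_t$ of $\nu$ gives a diffeomorphism from $\mathbb{R}\times N^{n-1}$ to $M^n$, where $N^{n-1}=t^{-1}(0)$. In particular $N^{n-1}$ is connected. It is complete because it is closed in $M^n$.

Along a gradient curve, $\nu$ and the bundle spanned by $\{I_a\}_{a\geq1}$ are parallel. Hence $\mathcal V$ and $\mathcal H$ are parallel along it. For $Y\in TN$, the field $Y(t)=d\Phi_t(Y)$ satisfies $\nabla_\nu Y(t)=SY(t)$. Thus $e^{-2t}Y(t)$ is parallel if $Y\in\mathcal V$, and $e^{-t}Y(t)$ is parallel if $Y\in\mathcal H$. This proves \eqref{warped}, and $u=e^{-s_\lambda t}$ by the definition of $t$.

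\textbf{Step (3)}. Differentiating \eqref{Hess t} and using $\nabla\nu=S$, we see that
\begin{align}
R(X,Y)\nu=(\nabla_XS)Y-(\nabla_YS)X\nonumber
\end{align}
is a universal algebraic expression in $g$, $I_a$, $\nu$, $X$ and $Y$. The Busemann functions of the model space also satisfy \eqref{Hess t}, and every unit vector there is the gradient of one of them. Hence this expression is $R_0(X,Y)\nu$, that is, $W(X,Y)\nu=0$.

Since $W(X,Y)$ commutes with the $I_a$, the curvature symmetries show that $W$ vanishes whenever one of its arguments lies in $\mathbb{R}\nu\oplus\mathcal V$. Note that $SX-X\in\mathbb{R}\nu\oplus\mathcal V$ for all $X$. Because $R_0$ is parallel, $W$ satisfies the second Bianchi identity, and so
\begin{align}
(\nabla_\nu W)(X,Y)&=-(\nabla_XW)(Y,\nu)-(\nabla_YW)(\nu,X)\nonumber\\
&=W(Y,SX)+W(SY,X)=-2W(X,Y).\nonumber
\end{align}
Therefore $|W|(\Phi_t(x))=e^{-2t}|W|(x)$. If the curvature is bounded, letting $t\to-\infty$ gives $W\equiv0$. Then $M^n$ is complete and locally symmetric with curvature $R_0$, which proves (3).
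\end{proof}

\begin{remark}
In case {\rm (K)}, part (3) of Theorem \ref{thm main} needs the curvature bound (compare \cite{LW09}). On the punctured unit ball of $\mathbb{C}^m$, let $t=-\frac12\log(-\log|z|^2)$ and take the $U(m)$-invariant K\"ahler form $\sqrt{-1}\,\partial\bar\partial t$. In the coordinates $z=e^w(1,z')$,
\begin{align}
t=-\frac12\log\big(-2\,\mathrm{Re}\,w-|z'|^2\big)-\frac{|z'|^4}{8|\mathrm{Re}\,w|}+O(|z'|^6).\nonumber
\end{align}
The first term is both a K\"ahler potential and a Busemann function of $\mathbb{CH}^m$. So along $z'=0$ we have $|\nabla t|=1$ and $\Delta t=2m$, and $W$ is a positive multiple of the curvature tensor of $\mathbb{CP}^{m-1}$ in the $z'$ directions. By symmetry, these two equations and \eqref{BK} hold everywhere. The metric is complete since $t$ is proper. Thus $u=e^{-s_\lambda t}$ attains equality, while $W\neq0$.
\end{remark}

\begin{thebibliography}{Ham93b}

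\bibitem[Ale68]{Ale} D. V. Alekseevskii, \emph{Riemannian spaces with exceptional holonomy groups}, Funct. Anal. Appl. \textbf{2} (1968).

\bibitem[And07]{And} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007).

\bibitem[Cal58]{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958).

\bibitem[CN05]{CN} H.-D. Cao and L. Ni, \emph{Matrix Li-Yau-Hamilton estimates for the heat equation on K\"ahler manifolds}, Math. Ann. \textbf{331} (2005).

\bibitem[CY75]{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975).

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

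\bibitem[Ham93a]{Ham-heat} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993).

\bibitem[Ham93b]{Ham-Ricci} R. S. Hamilton, \emph{The Harnack estimate for the Ricci flow}, J. Differential Geom. \textbf{37} (1993).

\bibitem[KLZ08]{KLZ} S. Kong, P. Li and D. Zhou, \emph{Spectrum of the Laplacian on quaternionic K\"ahler manifolds}, J. Differential Geom. \textbf{78} (2008); arXiv:0704.1851.

\bibitem[LW02]{LW02} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. \textbf{62} (2002).

\bibitem[LW05]{LW05} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005).

\bibitem[LW09]{LW09} P. Li and J. Wang, \emph{Connectedness at infinity of complete K\"ahler manifolds}, Amer. J. Math. \textbf{131} (2009).

\bibitem[LY80]{LY} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc., 1980.

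\bibitem[Liu14]{Liu} G. Liu, \emph{K\"ahler manifolds with Ricci curvature lower bound}, Asian J. Math. \textbf{18} (2014); arXiv:1108.4232.

\bibitem[Mun09]{Mun09} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. \textbf{83} (2009).

\bibitem[Mun12]{Mun12} O. Munteanu, \emph{On the gradient estimate of Cheng and Yau}, Proc. Amer. Math. Soc. \textbf{140} (2012); arXiv:1106.3560.

\bibitem[MW19]{MW} O. Munteanu and L. Wang, \emph{Gradient estimate for harmonic functions on K\"ahler manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1905.02769.

\bibitem[Par22]{Park} J. Park, \emph{A matrix Li-Yau-Hamilton estimate for the Green function on K\"ahler manifolds}, arXiv:2208.13373.

\bibitem[Sal82]{Sal} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. \textbf{67} (1982).

\bibitem[TY12]{TY} L.-F. Tam and C. Yu, \emph{Some comparison theorems for K\"ahler manifolds}, Manuscripta Math. \textbf{137} (2012); arXiv:1007.1498.

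\bibitem[XX24]{XX} G. Xu and X. Xue, \emph{The rigidity of eigenfunctions' gradient estimates}, arXiv:2405.05517.

\bibitem[Yau75]{Yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975).

\end{thebibliography}

\end{document}
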